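\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Closure of the Boundary Bootstrap in Simply Laced\\
Affine Toda Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the boundary bound state bootstrap of Fring and K\"oberle for all
simply laced affine Toda field theories. The transitions are labelled by
positive roots, and the signs of their residues are governed by a quadratic
form. The bootstrap closes on exactly $2^\nu$ states, where $\nu$ is the
largest number of disjoint links in the Dynkin diagram. For every algebra we
also find all products of S-matrices by which the ground state amplitude can be
multiplied without destroying closure. The criterion depends only on the
exponents modulo four.
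\end{abstract}

\section{Introduction}

In two dimensions, factorisation turns the general requirements on scattering
amplitudes into functional equations which can be solved exactly \cite{ZZ}. On
a half-line the S-matrix is joined by a reflection amplitude $W$, with its own
unitarity, crossing and bootstrap equations \cite{FK0,GZ}. Poles of $W$ signal
excited states of the boundary. These states have reflection amplitudes with
further poles, and nothing guarantees that the process ends.

For affine Toda field theories, Fring and K\"oberle constructed ground state
amplitudes in \cite{FK1} and applied the bootstrap to their odd order poles with
positive residue in \cite{FK}. They showed that the binding energies are half
sums of masses of one colour, and that for $E_6$ the bootstrap closes on eight
states. They reported closure for $E_7$ and some members of the $A$-series as
well, and left two questions open. Does the bootstrap close for every algebra?
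Can it close if the ground state amplitude is first multiplied by other products
of S-matrices, as the ambiguity noted by Sasaki \cite{Sa} permits? It did not
close in the examples they tried.

The closest later work is that of Riva \cite{Ri}, who tabulated the poles for
$E_6$, $E_7$ and $E_8$ and found $8$, $8$ and $16$ states. Closed formulae for
ground state amplitudes were given by Kim and Yoon \cite{KY} and by
Castro-Alvaredo and Fring \cite{CF}, but these do not determine the excited
states. For the $A$-series, the bound states of a different family of
amplitudes, whose poles move with the coupling, were studied in \cite{CDRS,DG}.
To our knowledge neither question has been settled. Our aim is to answer both,
for all simply laced algebras.

Section 2 fixes the notation and describes the ground state amplitudes. In
section 3 we compute the order and sign of every coupling independent pole and
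derive the spectrum, with no case distinctions. Section 4 classifies the
products of S-matrices for which the bootstrap closes. Section 5 illustrates the
results, and section 6 contains our conclusions.

\section{Preliminaries}

Consider a simply laced algebra of rank $r\ge2$, with Coxeter number $h$ and
incidence matrix $I$. Particles are labelled by the nodes of the Dynkin diagram,
and their masses form a positive vector $m$ with $Im=2\cos(\pi/h)\,m$. We write
$e_i$ for the unit vectors and $\one_A$ for the indicator vector of a set of
nodes $A$. We colour the nodes white ($c_k=1$) and black ($c_k=-1$) so that
neighbours differ. Either of the two colourings may be chosen.

Define symmetric matrices $\mu(x)$, $x\in\mathbb Z$, by
\begin{equation}
\mu(0)=0,\qquad \mu(1)=1,\qquad \mu(x+1)+\mu(x-1)=I\mu(x). \label{rec}
\end{equation}
They are the block multiplicities of the S-matrix \cite{Do,FO,Oo}. They are odd
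and $2h$-periodic in $x$, have non-negative entries for $0\le x\le h$, and obey
$\mu(h-x)e_{\ib}=\mu(x)e_i$. The vector $\mu(x+1)e_i$ is supported on nodes of
colour $(-1)^xc_i$. As Chebyshev polynomials in $I$ they satisfy
\begin{gather}
\mu(y)^2-\mu(y+1)\mu(y-1)=1,\qquad \mu(2y+1)=\mu(y+1)^2-\mu(y)^2, \label{ch1}\\
\mu(x+y)+\mu(x-y)=\mu(x)\,[\mu(y+1)-\mu(y-1)]. \label{ch2}
\end{gather}
All amplitudes will be built from the even functions
\begin{equation}
F_\delta(\theta)=\frac{\cosh\theta-\cos(\pi\delta(1-B)/h)}
{\cosh\theta-\cos(\pi\delta/h)},\qquad \delta=1,\ \tfrac12 ,
\end{equation}
which are related by $F_1(2\theta)=F_{1/2}(\theta)F_{1/2}(\theta+\ii\pi)$. We
exclude the self-dual point $B=1$, where some residues vanish. By the symmetry
$B\to2-B$ we may then take $0<B<1$. The S-matrix reads
\begin{equation}
S_{ij}(\theta)=\prod_{x\bmod 2h}F_1\Big(\theta-\frac{\ii\pi x}{h}\Big)^{\mu_{ij}(x)},
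\quad
S_{ij}(2\theta)=\prod_{z\bmod 4h}F_{1/2}\Big(\theta-\frac{\ii\pi z}{2h}\Big)^{\mu_{ij}(z)}.
\label{S}
\end{equation}
For each fusing $i+j\to k$ the angles are integer multiples $\pi f/h$ and
$\pi g/h$ of $\pi/h$, and the bulk bootstrap holds factor by factor
\cite{Do,FO}:
\begin{equation}
\mu(x)e_k=\mu(x+f)e_i+\mu(x-g)e_j . \label{fus}
\end{equation}
The reflection amplitudes must satisfy \cite{FK0,GZ}
\begin{gather}
W_i(\theta)W_i(-\theta)=1,\qquad W_i(\theta)W_{\ib}(\theta+\ii\pi)=S_{ii}(2\theta),
\label{cu}\\
W_k(\theta)=W_i\Big(\theta+\frac{\ii\pi f}{h}\Big)
W_j\Big(\theta-\frac{\ii\pi g}{h}\Big)
S_{ij}\Big(2\theta+\frac{\ii\pi(f-g)}{h}\Big). \label{wb}
\end{gather}

For the ground state we take
\begin{equation}
W_i(\theta)=\prod_{z\bmod4h}F_{1/2}\Big(\theta-\frac{\ii\pi z}{2h}\Big)^{\omega_i(z)},
\label{W}
\end{equation}
where $\omega_i(z)=0$ for even $z$ and
\begin{equation}
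\omega_i(2y+1)=\tfrac12\mu_{ii}(2y+1)+\tfrac12\,c\cdot[\mu(y+1)+\mu(y)]e_i .
\label{om}
\end{equation}
The separation into half of $S_{ii}(2\theta)$ and a solution of the homogeneous
equations is due to Kim and Yoon \cite{KY}, whose amplitude has all $c_k$ equal.
With alternating signs one obtains for $E_6$ exactly the amplitude used in
\cite{FK}, as we check in section 5.

Let us verify (\ref{cu}) and (\ref{wb}). Unitarity holds because $\omega_i$ is
odd. Denote by $\omega'$ the exponents for the opposite colouring. From
$\mu(x+h)e_{\ib}=-\mu(x)e_i$ we get
\begin{equation}
\omega_{\ib}(z+2h)=\omega'_i(z),\qquad \omega_i(z)+\omega'_i(z)=\mu_{ii}(z).
\label{opp}
\end{equation}
This proves crossing, and shows that the opposite colouring gives the second
solution $W_{\ib}(\theta+\ii\pi)$ of \cite{FK1}. Using (\ref{fus}) twice gives
\[
\mu_{kk}(z)=\mu_{ii}(z+2f)+\mu_{jj}(z-2g)+2\mu_{ij}(z+f-g).
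\]
The second term of (\ref{om}) obeys the corresponding homogeneous equation, again
by (\ref{fus}). Hence
$\omega_k(z)=\omega_i(z+2f)+\omega_j(z-2g)+\mu_{ij}(z+f-g)$, which is (\ref{wb}).

Put $a=\mu(y+1)e_i$ and $u=\mu(y)e_i$, and let $\gamma=(-1)^yc_i$ be the colour
on which $a$ is supported. By (\ref{ch1}),
\begin{equation}
\omega_i(2y+1)=\sum_k\frac{a_k(a_k+\gamma)}2-\sum_j\frac{u_j(u_j+\gamma)}2 ,
\label{bin}
\end{equation}
so the exponents are integers. We shall also need their signs:
\begin{equation}
\omega_i(z)\ge0\quad(0\le z\le h),\qquad \omega_i(z)\le0\quad(h\le z\le2h).
\label{pos}
\end{equation}
By (\ref{opp}) we have $\omega_i(z)=-\omega'_{\ib}(2h-z)$, so it is enough to
prove the first inequality for both colourings.

For this we use the preprojective algebra. It is spanned by the paths on the
Dynkin diagram, subject to the relation that at each node $j$ the sum of all paths
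$j\to k\to j$ vanishes. For $d\le h-1$, the paths of length $d$ from $i$ to $k$
span a space of dimension $\mu_{ik}(d+1)$ \cite[Theorem 2.3]{MOV}. The case
$y=0$ of (\ref{pos}) is clear from (\ref{bin}), so let $3\le2y+1\le h$. Let $A_k$
be the space of paths of length $y$ from $i$ to $k$, and $U_j$ that of paths of
length $y-1$ from $i$ to $j$. Their dimensions are $a_k$ and $u_j$.

Cut a closed path of length $2y$ at its midpoint. The relations away from the
midpoint leave the space $\bigoplus A_k\otimes A_k$. The relations at the
midpoint form the image of
\[
\bigoplus_jU_j\otimes U_j\longrightarrow\bigoplus_kA_k\otimes A_k,\qquad
P\otimes P'\longmapsto\sum_{k}I_{jk}\,(Pk)\otimes(P'k),
\]
where $Pk$ is $P$ prolonged to $k$. The cokernel has dimension
$\mu_{ii}(2y+1)=|a|^2-|u|^2$, so the map is injective. It commutes with the
exchange of the two factors, and is therefore injective on symmetric and on
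antisymmetric tensors separately. These two statements say that (\ref{bin}) is
non-negative for $\gamma=1$ and for $\gamma=-1$, which proves (\ref{pos}).

\section{Solution of the boundary bound state bootstrap}

We adopt the prescription of \cite{FK}. Call a pole of $W_{i\alpha}$ at
$\theta=\ii\eta$, $0<\eta<\pi$, a \emph{fusing pole} if its position is
independent of $B$, its order is odd, and its leading coefficient is a positive
multiple of $\ii$. Such a pole takes the boundary from the state $\alpha$ to a
state $\beta$ with \cite{GZ}
\begin{equation}
W_{j\beta}(\theta)=S_{ji}(\theta+\ii\eta)\,W_{j\alpha}(\theta)\,S_{ji}(\theta-\ii\eta),
\qquad E_\beta=E_\alpha+m_i\cos\eta . \label{bb}
\end{equation}
Poles with $\eta>\pi/2$ lower the energy. States are identified by their
amplitudes, and the bootstrap \emph{closes} if it generates finitely many.

For $n\in\mathbb Z^r$ consider the amplitudes
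\begin{equation}
W_i^n(\theta)=W_i(\theta)\prod_kS_{ik}(\theta)^{n_k}.
\end{equation}
They are all distinct, since $W_i^n/W_i$ has a zero of order $n_i$ at
$\ii\pi B/h$. If $n\ge0$, then by (\ref{pos}) no factor with a negative exponent
has a zero in $0<\mathrm{Im}\,\theta<\pi/2$. So there are no coupling dependent
poles in that strip.

The coupling independent poles lie at $\eta=\pi y/h$ with integer $y$. To a pair
$(i,y)$ with $0<y<h$ we attach the vectors
\begin{equation}
a=\mu(y+1)e_i,\qquad u=\mu(y)e_i,\qquad b=\mu(y-1)e_i,\qquad v=a-b .
\end{equation}
The vectors $a$, $b$ and $v$ are supported on the class $\Gamma$ of nodes of
colour $\gamma=(-1)^yc_i$, and $u\neq0$ is supported on the other class. By
(\ref{ch2}), equation (\ref{bb}) becomes
\begin{equation}
n\longrightarrow n+v,\qquad E_\beta-E_\alpha=m_i\cos\frac{\pi y}h=\tfrac12\,v\cdot m .
\label{step}
\end{equation}
This is the energy formula of \cite{FK}. We call $v$ a \emph{step}. The task is
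to decide which steps can be taken from a given $n$.

\subsection*{Steps and roots}

Let $\beta=\sum_k(a_k+u_k)\alpha_k$. By (\ref{rec}), $\beta$ arises from
$\alpha_i$ by applying $y$ times, alternately, the products of the simple
reflections of the two colours. The last product applied is that of $\Gamma$. By
Steinberg's enumeration \cite{St}, the pairs $(i,y)$ with given $\Gamma$ and
$0\le y<h$ yield each positive root once. Those with $y=0$ yield the simple roots
of $\Gamma$. Since $Iu=a+b$,
\begin{equation}
v_k=2a_k-(Iu)_k=\beta\cdot\alpha_k\qquad(k\in\Gamma). \label{root}
\end{equation}
For a set $J$ of nodes of one colour, let $\partial J$ be the set of nodes with
an odd number of neighbours in $J$. Link two nodes of $J$ if they have a common
neighbour, and call $J$ a \emph{cluster} if this makes it connected. A
\emph{support} will mean the set of non-zero entries of a non-zero step. Equation
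(\ref{root}) has three consequences.

\begin{itemize}
\item[(i)] The entries of a step are $0$ or $\pm1$, and at most three are
non-zero. Indeed, the $\alpha_k$ with $k\in\Gamma$ are orthogonal and $\beta$ is
not in their span, so $\frac12|v|^2<\beta\cdot\beta=2$.

\item[(ii)] On a given support every pattern of signs occurs, with the same $u$.
Indeed, reflecting $\beta$ in $\alpha_k$ reverses $v_k$ and changes neither $u$
nor the other entries of $v$.

\item[(iii)] Every support is of the form $\partial J$, because $v\equiv Iu$
modulo 2. Conversely, if $J$ is a cluster and $\partial J\ne\emptyset$, then
$\partial J$ is the support of a step with $u=\one_J$. To see this, take for
$\beta$ the sum of the simple roots over the connected subdiagram formed by $J$
and its neighbours.
\end{itemize}

\subsection*{Orders and residues}

Introduce
\begin{equation}
\ell_k=n_k+\frac{1+c_k}2,\qquad Q(n)=\sum_k\frac{\ell_k(\ell_k-1)}2,\qquad
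\Delta=Q(n+v)-Q(n),
\end{equation}
and let $d_j$ be the number of neighbours of the node $j$. We shall show that
near $\theta=\ii\pi y/h$
\begin{equation}
W_i^n(\theta)\simeq\frac{\kappa\;\ii^{\,1-\Delta}}{(\theta-\ii\pi y/h)^{p}},
\qquad \kappa>0,\qquad p\equiv1-\Delta\pmod 2, \label{res}
\end{equation}
with
\begin{equation}
p=Iu\cdot\Big(n+\frac v2\Big)+\frac\gamma2\sum_ju_j(d_j-2). \label{ord}
\end{equation}
Thus \emph{$(i,y)$ is a fusing pole if and only if $\Delta\equiv0\pmod4$ and
$p>0$.}

For real $\xi$, the function $F_\delta(\ii\pi\xi/h)$ is positive at $\xi=0$ and
for $\delta<|\xi|\le h$. Near $\xi=\pm\delta$ it is a positive multiple of
$\pm1/(\xi\mp\delta)$. At $\theta=\ii\pi y/h$ all factors in (\ref{S}) and
(\ref{W}) are therefore positive, except those with $x=y\mp1$ or $z=2y\mp1$.
These behave as positive multiples of $\pm\ii/(\theta-\ii\pi y/h)$. The total
exponents for the upper and lower sign are
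\begin{equation}
L=\omega_i(2y-1)+n\cdot b,\qquad R=\omega_i(2y+1)+n\cdot a . \label{LR}
\end{equation}
So the order is $L+R$ and the phase is $\ii^{L-R}$. With $s=n+c/2$, equations
(\ref{om}) and (\ref{ch1}) give
\[
L=\tfrac12(|u|^2-|b|^2)+s\cdot b+\tfrac12c\cdot u,\qquad
R=\tfrac12(|a|^2-|u|^2)+s\cdot a+\tfrac12c\cdot u .
\]
The first identity in (\ref{ch1}) says $|u|^2=1+a\cdot b$. Hence
\[
L-R=1-\tfrac12|v|^2-s\cdot v=1-\Delta,\qquad
L+R=Iu\cdot\Big(s+\frac v2\Big)+c\cdot u ,
\]
and these are (\ref{res}) and (\ref{ord}).

The pair $(\ib,h-y)$ has the same $u$ and the opposite $v$. Applied to the state
$n+v$ it has the same $p$ and the opposite $\Delta$. Every transition can
therefore be reversed at the angle $\pi-\eta$, in agreement with \cite{FK}.

In most cases the condition on the order is automatic:
\begin{equation}
v\ne0,\quad \Delta\equiv0\ (\mathrm{mod}\ 4),\quad n\ge0,\quad n+v\ge0
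\quad\Longrightarrow\quad p>0 . \label{auto}
\end{equation}
To prove this we may assume $y\le h/2$, by reversibility. If $y<h/2$, then $L$
and $R$ are non-negative by (\ref{pos}), and their sum is odd. If $y=h/2$, then
$v\cdot m=0$, so $v_k=-1$ for some $k$. For this $k$ we have $n_k\ge1$ and
$b_k\ge1$, whence $L\ge1$. Likewise $L'\ge1$ for the reverse transition. Adding
$p=2L-1+\Delta$ and $p=2L'-1-\Delta$ gives $p=L+L'-1\ge1$.

\subsection*{The spectrum}

We can now state our first result.

\medskip\noindent\textbf{Result 1.} \emph{For every simply laced algebra and
either colouring, the bootstrap started from $W$ closes. Its states are
$n=\one_A$, where $A=\partial J$ and $J$ runs through all sets of white nodes.
Their energies are $\frac12\sum_{k\in A}m_k$. There are exactly $2^\nu$ states,
where $\nu$ is the largest number of disjoint links in the Dynkin diagram.
Particle $i$ changes $A$ into $A'\ne A$ at $\eta=\pi y/h$ if and only if
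$\one_{A'}-\one_A=[\mu(y+1)-\mu(y-1)]e_i$. Every state can be reached from the
ground state through poles with $\eta<\pi/2$.}
\medskip

Let $n=\one_A$ with $A$ black, and consider first a non-zero step on the black
nodes. There $\ell_k=n_k$. The function $\ell(\ell-1)/2$ vanishes at $\ell=0,1$
and equals $1$ at $\ell=-1,2$. Hence $\Delta$ counts the nodes at which $n+v$
leaves $\{0,1\}$, and by (i) it is at most three. So $\Delta\equiv0\pmod 4$
exactly when $n+v$ is again an indicator vector. In that case (\ref{auto}) shows
that the pole is present.

For a non-zero step on the white nodes we have $\ell_k=1$, and $\Delta$ counts
the entries $v_k=+1$. Thus $\Delta\equiv0$ forces $v\le0$, and so $y>h/2$ by
(\ref{step}). But $n\cdot a=n\cdot b=0$, so (\ref{LR}) and (\ref{pos}) give
$L,R\le0$. There is no pole. Finally, $v=0$ occurs only at $y=h/2$ and leaves the
state unchanged. This proves closure and the transition rule.

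By (iii), every state reached has $A=\partial J$ for some $J$. Conversely, split
a given $J$ into its maximal clusters. These have no neighbours in common, so
$\partial J$ is the disjoint union of the sets $\partial J'$ over the clusters
$J'$. By (ii) and (iii), each non-empty $\partial J'$ can be added by a step with
$v\ge0$, and such a step has $y<h/2$. Hence $\partial J$ is reached.

The number of sets $\partial J$ is two to the power of the rank, modulo 2, of the
black--white block of $I$. In a forest, deleting an end node together with its
neighbour lowers both this rank and $\nu$ by one. So the rank is $\nu$, and
Result 1 is proved.

\section{Multiplication by products of S-matrices}

We now start the bootstrap from an arbitrary $W^n$ with $n\ge0$. Call the node
$k$ \emph{marked} if $\ell_k\equiv2$ or $3\pmod4$. For a black node this means
$n_k\equiv2,3$, and for a white node $n_k\equiv1,2$. Unlike section 3, the answer
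here depends on the type of the algebra.

\medskip\noindent\textbf{Result 2.} \emph{Let $n\ge0$. The bootstrap started from
$W^n$ closes if and only if, for each of the two colour classes $\Gamma$, the set
$M$ of marked nodes in $\Gamma$ satisfies one of the following conditions.}
\begin{itemize}
\item[(a)] \emph{Every node has an even number of neighbours in $M$.}
\item[(b)] \emph{The algebra is $A_r$, or it is $D_r$ and $\Gamma$ contains the
branch node; and $|M|=1$ or $M=\Gamma$.}
\item[(c)] \emph{The algebra is $A_r$, $\Gamma$ contains both end nodes, and
$|M|=|\Gamma|-1$.}
\end{itemize}

For a step on $\Gamma$, both $\Delta$ and $p$ depend only on the restriction of
$n$ to $\Gamma$. The two classes therefore evolve independently, and we may fix
one of them.

Divide the integers into cells $\{2t,2t+1\}$. Call a change
$\ell_k\to\ell_k\pm1$ a \emph{flip} if it stays within the cell and an
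\emph{exit} otherwise. An exit changes the marking of the node and a flip does
not. Raising $\ell_k$ contributes $\ell_k$ to $\Delta$, and lowering it
contributes $1-\ell_k$. Modulo 4 the contributions are
\begin{center}
\begin{tabular}{c|cc}
 & flip & exit\\ \hline
unmarked & 0 & 1\\
marked & 2 & 3
\end{tabular}
\end{center}
For a step with support $T$ this gives
\begin{equation}
\Delta\equiv(\text{number of exits})+2\,|M\cap T|\pmod4 . \label{mod}
\end{equation}
We describe a step by the list of its contributions, such as $(1,3)$ or
$(1,1,2)$. By (ii), any choice of flips and exits on a support is realised by a
step.

We also need to know the supports. For $A_r$ and $D_r$ use the standard
coordinates $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$, with
$\alpha_r=\varepsilon_{r-1}+\varepsilon_r$ for $D_r$. In the classes named in
(b), the simple roots involve disjoint pairs of coordinates. By (\ref{root}) the
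supports are then all pairs of nodes, together with all single nodes if some
coordinate is left over. No coordinate is left over exactly for the class named
in (c).

For the $E$-series we label the long chain $1,3,4,5,\dots$ and attach $2$ to $4$.
Suppose that $\{k,l\}$ is a support, realised by a root $\beta$ with
$\beta\cdot\alpha_k=\beta\cdot\alpha_l=-1$. Then the product of reflections
$s_\beta s_{\alpha_k}s_{\alpha_l}s_\beta$ exchanges $\alpha_k$ and $\alpha_l$ and
fixes the other simple roots of $\Gamma$. So the family of supports is invariant
under the transposition of $k$ and $l$. From (iii) we obtain these supports:
\begin{center}
\begin{tabular}{c|c|l}
algebra & $\Gamma$ & some supports\\ \hline
$E_6,E_7$ & $1,4,6$ & $\{4\},\ \{1,4\},\ \{4,6\},\ \{1,4,6\}$\\
$E_8$ & $1,4,6,8$ & $\{4\},\ \{1,4\},\ \{4,6\},\ \{6,8\},\ \{1,4,6\}$\\
$E_6$ & $2,3,5$ & $\{3\},\ \{2,3\},\ \{2,5\},\ \{2,3,5\}$\\
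$E_8$ & $2,3,5,7$ & $\{3\},\ \{2,3\},\ \{2,5\},\ \{5,7\},\ \{2,3,5\}$
\end{tabular}
\end{center}
In each row the pairs connect $\Gamma$, so the transpositions generate all
permutations. Hence every non-empty subset with at most three elements is a
support. We call these classes \emph{complete}. Two kinds of class remain: the
one in $D_r$ containing the spinor nodes, and $\{2,3,5,7\}$ in $E_7$.

\subsection*{The conditions are sufficient}

Under (a), the set $M$ meets every $\partial J$, and hence every support, in an
even number of nodes. By (\ref{mod}) and (i), a step with $\Delta\equiv0$ then
contains no exit. All $\ell_k$ stay in their cells.

Under (b) or (c), the only steps with $\Delta\equiv0$ are $(0)$, $(0,0)$, $(2,2)$
and $(1,3)$, and they all preserve $|M|$. If $|M|=1$, no marked node ever flips.
If $M=\Gamma$, or if (c) holds, no unmarked node ever flips. In either situation
$\ell_k$ cannot cross every second cell, and so remains bounded.

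\subsection*{The conditions are necessary}

Suppose that (a), (b) and (c) all fail. We construct infinitely many states. By
(\ref{auto}), a step with $\Delta\equiv0$ can be taken whenever it stays in the
region $n\ge0$. A single move can leave this region in only two ways: as the exit
of a black node with $n_k=0$, or as the flip of a white node with $n_k=0$. In
particular, moves of marked nodes never leave it.

\medskip\noindent\emph{Case 1: $\Gamma$ is complete and $M\ne\emptyset$, or
$\Gamma$ is as in (b) but not (c) and $2\le|M|\le|\Gamma|-1$.} Fix $k\in\Gamma$.
We show that $n_k$ can be raised while keeping $n\ge0$ and the hypothesis on $M$.
First use steps $(0)$ to raise every unmarked $l\ne k$ with even $\ell_l$. The
exits of the unmarked nodes other than $k$ then all go upwards. Raising $\ell_k$
contributes $0$, $1$, $2$ or $3$, and we proceed accordingly:
\begin{itemize}
\item for $0$, use $(0)$;
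\item for $1$, use $(1,3)$;
\item for $2$, use $(2,2)$ if there is another marked node, and $(1,1,2)$
otherwise;
\item for $3$, use $(1,3)$ if there is an unmarked node, and $(2,3,3)$ otherwise.
\end{itemize}
If $2\le|M|\le|\Gamma|-1$, the triples are not needed and $|M|$ is unchanged. In
a complete class $M$ stays non-empty. Thus $n_k$ is unbounded.

\medskip\noindent\emph{Case 2: $\Gamma$ is as in (c) and
$2\le|M|\le|\Gamma|-2$.} We raise $n_k$ by $(0,0)$, $(1,3)$ or $(2,2)$ with a
partner $l$. This can leave the region in two situations.

In the first, $\Gamma$ is black and $l$ has to exit from $n_l=0$, so that $k$ is
marked. We then begin by applying $(0,0)$ to $l$ and a second unmarked node.

In the second, $\Gamma$ is white and $l$ has to flip from $n_l=0$. We then choose
a marked node $l'$ and make $\ell_{l'}$ odd, using $(2,2)$ if necessary. Next we
raise $l$ and $l'$ together by $(1,3)$. Now $l'$ is unmarked with
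$\ell_{l'}\ge4$, and it can serve as the partner. Again $n_k$ is unbounded.

\medskip\noindent\emph{A sequence of steps on three nodes.} The two remaining
cases rest on the following claim. Let $J$ be a cluster in the class opposite to
$\Gamma$ which contains the branch node and no end node. Suppose that
$T=\partial J$ has three elements, that $n\ge0$, and that $|M\cap T|$ is odd.
Then the bootstrap does not close.

By (\ref{mod}), a step on $T$ with one flip and two exits has $\Delta\equiv0$. It
keeps $|M\cap T|$ odd. Let $\epsilon_l=\pm1$ be the direction in which $l\in T$
would initially exit. Every step on $T$ reverses all three directions. Choose
$k\in T$ with $\epsilon_k$ minimal and $k'\in T$ different from $k$, and let $k$
and $k'$ take turns to flip. The first step is
$\sum_{l\in T}\epsilon_le_l-2\epsilon_ke_k$, and it lowers $N=\sum_{l\in T}n_l$
by at most one. The first two steps add up to
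$2\epsilon_{k'}e_{k'}-2\epsilon_ke_k$, which is non-zero and does not lower $N$.
Repeating them gives infinitely many vectors $n$. At the midpoint of each step
$N\ge N_0-\frac12$, where $N_0$ is the initial value.

This sequence may leave the region $n\ge0$, so we check the orders directly. For
$u=\one_J$ the vector $Iu$ equals $1$ on $T$ and is non-negative elsewhere, and
$\sum_ju_j(d_j-2)=1$. Thus (\ref{ord}) gives $p\ge N_0-\frac12+\frac\gamma2$.
Since $T$ contains a marked node, $N_0\ge2$ for $\gamma=-1$ and $N_0\ge1$ for
$\gamma=1$. Hence $p\ge1$ throughout, and the claim follows.

\medskip\noindent\emph{Case 3: the class $\{r,r-1,r-3,r-5,\dots\}$ in $D_r$.} Let
$K=\{r-3,r-5,\dots\}$. For $k\in K$ the cluster $\{k+1,k+3,\dots,r-2\}$ gives
$T=\{k,r-1,r\}$. The claim applies unless all these triples meet $M$ evenly. If
they do, there are two possibilities. Either no node of $K$ is marked and $r-1$
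and $r$ are marked alike, or all of $K$ and exactly one of $r-1$, $r$ is marked.
The first possibility satisfies (a), and so does the second when $r$ is even.

There remains the second possibility with $r$ odd. The cluster
$\{1,3,\dots,r-2\}$ then gives the support $\{r-1,r\}$. Alternate the step
$(1,3)$ on this support with the step $(0,2,2)$ on $\{r-3,r-1,r\}$. Each of
$n_{r-1}$ and $n_r$ then moves steadily in one direction. Both directions are
reversed if we begin with the other step, so we can arrange that $n_{r-1}+n_r$
never decreases. This sum is at least $1$, and $n_k\ge1$ on $K$ throughout. By
(\ref{ord}), $p>0$ for both steps.

\medskip\noindent\emph{Case 4: the class $\{2,3,5,7\}$ in $E_7$.} The clusters
$\{4\}$ and $\{4,6\}$ give the triples $\{2,3,5\}$ and $\{2,3,7\}$. The claim
applies unless $M$ meets both evenly. The sets which do so are $\emptyset$ and
$\{2,5,7\}$, which satisfy (a), and $\{2,3\}$ and $\{3,5,7\}$. For the last two,
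apply $(1,3)$ on the support $\{2,5\}=\partial\{1,4\}$. If $\Gamma$ is black and
the unmarked node of this pair has $n_l=0$, first apply $(0,2,2)$ on
$\{2,3,5\}$. We arrive at a state with $n\ge0$ and $M=\{3,5\}$ or $\{2,3,7\}$.
Both sets meet $\{2,3,7\}$ oddly, so the claim applies. This completes the proof
of Result 2.

\section{Examples from the $A$-, $D$- and $E$-series}

We begin with $E_6$, taking the nodes $2,3,5$ black, so that we can compare with
\cite{FK}. Equation (\ref{bin}) gives the following non-zero exponents for
$0<z<24$. A value of $z$ is listed twice when $|\omega_i(z)|=2$.
\begin{center}
\begin{tabular}{c|l|l}
$i$ & $z$ with $\omega_i(z)>0$ & $z$ with $\omega_i(z)<0$\\ \hline
$1,6$ & $1$ & $17$\\
$2$ & $7$ & $13,19,23$\\
$3,5$ & $3,7$ & $15,17,19,23$\\
$4$ & $1,5,5,7,9$ & $13,15,17,17,19,21,21$
\end{tabular}
\end{center}
In the notation of \cite{FK}, an entry on the left is a block
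${\cal W}_{36-z}$ and an entry on the right is a block ${\cal W}_{z-12}$. These
are precisely the ground state amplitudes given there.

The states are the eight subsets of $\{2,3,5\}$. For particle 1, the black steps
at $y=1,3,5,7,9,11$ are
\[
e_3,\quad e_2+e_5-e_3,\quad e_3-e_2,\quad e_2-e_5,\quad e_5-e_2-e_3,\quad -e_5 .
\]
The rule that $n+v$ must be an indicator vector reproduces the row for this
particle in the table of fusing angles of \cite{FK}. As a check on (\ref{ord}),
take particle 4 at $y=5$ on the state $\{3,5\}$. Here $u=e_1+3e_4+e_6$ and
$v=e_2$, so $p=9$, which is the order listed in \cite{Ri}.

For the other algebras, Result 1 gives the following sets $A$.
\begin{center}
\begin{tabular}{l|l|c}
algebra and black class & admissible subsets $A$ & $\nu$\\ \hline
$A_r$, both end nodes black & $|A|$ even & $\lfloor r/2\rfloor$\\
$A_r$, otherwise & all & $\lfloor r/2\rfloor$\\
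$D_r$, branch node black & all & $\lfloor (r-1)/2\rfloor$\\
$D_r$, spinors black, $r$ odd & both spinors or neither & $(r-1)/2$\\
$D_r$, spinors black, $r$ even & the same, and $|A\setminus\{r\}|$ even & $(r-2)/2$\\
$E_7$, class $\{2,3,5,7\}$ & $|A\cap\{2,5,7\}|$ even & $3$\\
$E_7$, class $\{1,4,6\}$ & all & $3$\\
$E_8$, either class & all & $4$
\end{tabular}
\end{center}
The numbers for $E_7$ and $E_8$ agree with \cite{Ri}. The parity condition
explains why $E_7$ has eight states even when four nodes are black.

In the examples of \cite{FK} the number of energy levels was equal to the rank.
In general it can grow exponentially. For $A_{h-1}$ with $h$ an odd prime, the
black masses are proportional to $\sin(2\pi j/h)$, $1\le j\le(h-1)/2$. These are
linearly independent over the rationals, so all $2^{(h-1)/2}$ levels are
distinct.

For $E_6$ and $E_8$, Result 2 takes a simple form. The bootstrap from $W^n$
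closes if and only if
\begin{equation}
n_k\equiv0,1\pmod 4\ \text{ for black }k,\qquad
n_k\equiv0,3\pmod4\ \text{ for white }k .
\end{equation}
For $E_7$ one may in addition shift $n_2$, $n_5$ and $n_7$ simultaneously by two.
Thus for $E_6$ a product of distinct S-matrices either leads to one of the eight
known states or, if it has a white factor, destroys closure. This is consistent
with the failures reported in \cite{FK}.

Other closed systems do exist. Suppose that (a) holds for both classes and that
$n_k\ge1$ on all white nodes. Then the flips on every support can be carried out
within $n\ge0$, and the counting of section 3 gives exactly $4^\nu$ states. For
example, the $E_6$ amplitudes $W_iS_{i1}^3S_{i4}^3S_{i6}^3$ generate $64$ states.
None of them has a coupling dependent pole in $0<\mathrm{Im}\,\theta<\pi/2$.

\section{Conclusions}

The boundary bootstrap of Fring and K\"oberle closes for every simply laced
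affine Toda field theory, on $2^\nu$ states which we have listed together with
their transitions. Closure rests on two facts. The phase of a residue is
$\ii^{1-\Delta}$, where $\Delta$ is the change of a quadratic form, and a root
has non-zero products with at most three simple roots of one colour. The same
facts lead to a complete list of the products of S-matrices which preserve
closure. Since $Q$ has finite level sets, every failure of closure is caused by
poles for which $\Delta$ is a non-zero multiple of four.

These are statements about the bootstrap as defined in section 3. We have not
constructed on-shell diagrams for the remaining poles, nor identified the
boundary conditions to which the amplitudes belong. For other amplitudes it is
known that a simple pole need not signal a bound state \cite{DTW,DG}, so a
diagrammatic analysis of the systems which do not close would be of interest. It
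also remains open whether a similar quadratic form governs the amplitudes with
coupling dependent poles, or the non-simply laced theories.

\end{document}
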